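\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\gr}{\mathrm{gr}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title[On a theorem of Harder--Lee]{On the Hodge number duality of Hosono--Lee--Lian--Yau and Harder--Lee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
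Harder and Lee proved Hodge number duality for the singular Calabi--Yau double covers of Hosono, Lee, Lian, and Yau, and for the $(\Z/2)^k$-Galois covers attached to the same nef partitions. We give a short proof of both results that uses only classical mixed Hodge theory, the cohomology of toric line bundles, and Euler's relation. The key point is that the Hodge polynomials on the two sides are specializations of one homogeneous Laurent polynomial in three variables. The proof also shows that the duality matches each character of the Galois group with the complementary character.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Double covers and Hodge--Deligne polynomials}\label{s:intro covers}
We work over $\C$. An \emph{snc} divisor is a reduced, possibly empty, divisor with simple normal crossings. Put $[k]=\{1,\dots,k\}$.

Take line bundles $L_1,\dots,L_k$ on a smooth projective variety $X$, and sections $s_i\in\Gamma(X,L_i^2)$ such that $\sum_i\mathrm{div}(s_i)$ is snc. These data define a $(\Z/2)^k$-Galois cover of $X$ and, for each $I\subseteq[k]$, a double cover:
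\[
\widehat X=\{y_i^2=s_i \text{ for all } i\}\subset\mathrm{Tot}\Big(\bigoplus_{i=1}^k L_i\Big),\qquad
\widetilde X_I=\Big\{y^2=\prod_{i\in I}s_i\Big\}\subset\mathrm{Tot}\Big(\bigotimes_{i\in I}L_i\Big).
\]
In particular $\widetilde X_\emptyset=X\sqcup X$. All these covers have quotient singularities, so their cohomology is pure. Let $h_I^{p,q}(X)$ be the Hodge numbers of $H^*(\widetilde X_I)^{(-)}$, the $(-1)$-eigenspace of the covering involution. Decomposing $H^*(\widehat X)$ into characters shows that $h^{p,q}(\widehat X)=\sum_I h^{p,q}_I(X)$; see Section~\ref{s:proof}.

By purity, the numbers $h_I^{p,q}(X)$ can be read off from a Hodge--Deligne polynomial, which is additive over stratifications. When $X$ is toric, they can therefore be studied one torus orbit at a time.

\subsection{Applications to singular mirror pairs}\label{s:intro mirror}
Let $(\Delta,\{\Delta_i\}_{i=1}^k)$ and $(\check\Delta,\{\check\Delta_i\}_{i=1}^k)$ be dual nef partitions of $d$-dimensional reflexive polytopes. Batyrev and Borisov \cite{BB} proved Hodge number duality for the Calabi--Yau complete intersections defined by such a pair. Hosono, Lee, Lian, and Yau \cite{HLLY} used the same pair to construct branched covers, as follows.

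As in \cite{HLLY,HL}, assume that the toric varieties of the spanning fans of $\Delta$ and $\check\Delta$ have smooth projective crepant toric resolutions, and fix such resolutions $T_\Delta$ and $T_{\check\Delta}$. The nef partition splits the toric boundary of $T_\Delta$ into nef divisors $E_1,\dots,E_k$. Let $s_{i,\mathrm{tor}}$ be a section of $L_i=\cO(E_i)$ with divisor $E_i$, and let $s_{i,\mathrm{gen}}$ be a general section, with divisor $Z_i$. By Bertini's theorem,
\begin{equation}\label{e:general}
\text{each $Z_i$ is smooth and $\textstyle\sum_{i=1}^k(E_i+Z_i)$ is snc.}
\end{equation}
This is the only genericity we need. The sections $s_i=s_{i,\mathrm{gen}}s_{i,\mathrm{tor}}$ give covers $\widehat T_\Delta$ and $\widetilde T_{\Delta,I}$ of $T_\Delta$. Both $\widehat T_\Delta$ and $\widetilde T_\Delta:=\widetilde T_{\Delta,[k]}$ are singular Calabi--Yau varieties of dimension $d$. A check accent marks the corresponding objects for the dual nef partition.

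Hosono, Lee, Lian, and Yau conjectured that $\widetilde T_\Delta$ and $\widetilde T_{\check\Delta}$ are mirror to each other. They matched the Euler characteristics for all $d$ and the Hodge numbers for $d=3$. Harder and Lee introduced the pair $(\widehat T_\Delta,\widehat T_{\check\Delta})$ and matched the Hodge numbers of both pairs in all dimensions.\footnote{In the restatement \cite[Theorem 4.2]{HL} of part (1), the index is printed as $d-k-p$. The proof given there uses $d$ for the dimension $\dim T_\Delta+k$ of an ambient variety, so the identity is the same.}

\begin{theorem}[Harder--Lee {\cite[Theorem 1.5]{HL}}]\label{t:main}
For all $p,q\in\Z$,
\begin{enumerate}
\item $h^{p,q}(\widehat T_\Delta)=h^{d-p,q}(\widehat T_{\check\Delta})$;
\item $h^{p,q}(\widetilde T_\Delta)=h^{d-p,q}(\widetilde T_{\check\Delta})$.
\end{enumerate}
\end{theorem}

Their proof replaces the covers by Landau--Ginzburg models. It then applies the duality of irregular Hodge numbers for stacky Clarke mirror pairs, established in \cite{HLClarke} by toric degeneration and tropical sheaves. Part (2) is extracted from part (1) and further Clarke dualities by binomial identities and an induction on $k$. Wang \cite{Wang} has since extended the Clarke duality to non-simplicial fans, using the decomposition theorem for sheaves on fans.

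We use none of these results. Both parts of Theorem~\ref{t:main} follow by summation from the next statement, which we prove directly.

\begin{theorem}[Theorem \ref{t:characters}]\label{t:intro characters}
If $[k]=I\sqcup J$, then $h_I^{p,q}(T_\Delta)=h_J^{d-p,q}(T_{\check\Delta})$ for all $p,q\in\Z$.
\end{theorem}

In \cite[\S6]{HL} this identity is obtained after summing over all $I$ with $|I|\in\{a,k-a\}$, for any fixed $a$.

Here is the argument in outline. The splitting $[k]=I\sqcup J$ determines two dual cones $C$ and $\check C$, with dual faces $F\leftrightarrow F^*$. Up to torus factors, the orbits of $T_\Delta$ contribute one polynomial $e_F$ for each face of $C$, and the orbits of $T_{\check\Delta}$ contribute polynomials $\check e_{F^*}$. We never compute these polynomials. Instead we pair them:
\[
\Phi(u,v,w)=\sum_F(-1)^{\dim F}\,e_F(u,v)\,\check e_{F^*}(w,uv/w).
\]
A count of lattice points shows that $w=1$ recovers the Hodge polynomial of one side and $u=1$ that of the other. A degree bound and Poincar\'e duality force $\Phi$ to be homogeneous, and homogeneity gives the mirror identity.

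\begin{remark}
The ingredients have well-known sources. Danilov and Khovanski\u{\i} \cite{DK} determined the Hodge--Deligne numbers of toric hypersurfaces from a vanishing theorem, Poincar\'e duality, and lattice point counts. Sums over dual faces, and the use of homogeneity to recover a polynomial from a specialization, appear in \cite{BB}. That proof and its simplification in \cite{BM} rely on intersection cohomology and Stanley's $g$-polynomials. The cancellation that makes $\Phi$ self-dual is familiar from the theory of kernels on posets \cite{Stanley}, where it makes $Z$-polynomials palindromic \cite{Proudfoot}. The sequence \eqref{e:presentation} is a toric analogue of one used by Dolgachev and Kapranov \cite{DolKap} for hyperplane arrangements. For $I=[k]$ and $t=1$, Proposition~\ref{p:faces}(3) is the Euler characteristic computation of \cite{HLLY}.

What we have not seen elsewhere is the pairing $\Phi$ of the two mirror sides, which makes intersection cohomology and $g$-polynomials unnecessary. The comparison between covers and Landau--Ginzburg models in \cite[\S2]{HL} is bypassed here, not reproved.
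\end{remark}

\section{Double covers of tori}\label{s:covers}

We first list the standard Hodge theory that we use, and then carry out the one cohomological computation of the paper.

\subsection{Hodge--Deligne polynomials}
For a variety $Y$, possibly reducible, put
\[
\HD(Y)=\sum_{j,p,q}(-1)^j\,h^{p,q}\big(H^j_c(Y)\big)\,u^pv^q .
\]
Let $\rho:\widetilde X=\{y^2=s\}\to X$ be the double cover defined by a section $s\in\Gamma(X,L^2)$. For a locally closed subset $S\subseteq X$, put
\[
e(S)=e(S;u,v)=\HD(\rho^{-1}S)-\HD(S).
\]
The invariant part of $H_c^*(\rho^{-1}S)$ is $H_c^*(S)$, so $e(S)$ is the Hodge--Deligne polynomial of $H^*_c(\rho^{-1}S)^{(-)}$. Throughout, $z=uv$, and a bar over a Laurent polynomial means that all its variables are inverted.

\begin{itemize}
\item[(H1)] The polynomial $e(S)$ is symmetric in $u,v$ and additive over finite locally closed decompositions of $S$. It vanishes if $s|_S=0$. Pulling the cover back to $S\times(\C^*)^a$ multiplies it by $(z-1)^a$.

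\item[(H2)] The weights of $H_c^j(Y)$ are at most $j$. If $Y$ is smooth of pure dimension $r$, Poincar\'e duality pairs the $(p,q)$ part of $H^j(Y)$ with the $(r-p,r-q)$ part of $H_c^{2r-j}(Y)$, compatibly with automorphisms.

\item[(H3)] Let $X$ be smooth and projective of dimension $r$, with $\mathrm{div}(s)$ snc. Then $\widetilde X$ has local equations $y^2=x_1\cdots x_a$, hence quotient singularities. So $H^j(\widetilde X)$ is pure of weight $j$ and Poincar\'e duality holds. In particular $z^r\,\overline{e(X)}=e(X)$.

\item[(H4)] In the situation of (H3), let $B$ be an snc divisor containing $\mathrm{div}(s)$. The graded pieces of the Hodge filtration satisfy
\[
\gr^pH^{p+q}\big(\rho^{-1}(X\setminus B)\big)^{(-)}\cong H^q\big(X,\Omega_X^p(\log B)\otimes L^{-1}\big).
\]
\end{itemize}
For (H1)--(H3) see \cite[\S1]{DK} and \cite{PS}. For (H4) see \cite[\S3]{EV} or \cite[\S1]{Arapura}.

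\subsection{The computation on a torus}
Let $V$ be a smooth projective toric variety of dimension $r$, with open torus $O$, boundary $\partial V$, and character lattice $\Lambda$. Let $D$ be a nef toric divisor whose polytope $Q\subset\Lambda_\R$ has dimension $r$. The Batyrev--Borisov vanishing theorem \cite[Theorem 9.2.7]{CLS} states that
\begin{equation}\label{e:vanishing}
H^q(V,\cO(-D))=0\quad\text{for }q\ne r,\qquad \dim H^r(V,\cO(-D))=\#(\Lambda\cap\relint Q).
\end{equation}

\begin{proposition}\label{p:torus}
Let $E_i$, $i\in I$, be effective nef toric divisors on $V$ with reduced sum, whose polytopes $Q_i$ satisfy $\dim\sum_iQ_i=r$. Let $Z_i\in|E_i|$ be smooth divisors such that $B=\partial V+\sum_iZ_i$ is snc. Consider the double cover with $L=\cO(\sum_iE_i)$ and $\mathrm{div}(s)=\sum_i(E_i+Z_i)$. Then $e(O)$ has total degree at most $r$, and
\[
t^r\,e(O;t^{-1},1)=(t-1)^r(1-t)^{|I|}\sum_{a\in\Z_{>0}^I}\ell(a)\,t^{|a|-|I|},
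\]
where $|a|=\sum_ia_i$ and $\ell(a)=\#\big(\Lambda\cap\relint\sum_ia_iQ_i\big)$.
\end{proposition}

\begin{proof}
Choose rational functions $f_i$ with divisor $Z_i-E_i$, and put $W=\Lambda_\C\oplus\C^I$. The forms $d\log x^m$, $m\in\Lambda$, and $d\log f_i$ define a map $W\otimes\cO_V\to\Omega^1_V(\log B)$. It sends $\Lambda_\C\otimes\cO_V$ isomorphically onto $\Omega_V^1(\log\partial V)$. Taking residues identifies the induced map of quotients with the restriction $\bigoplus_i\cO_V\to\bigoplus_i\cO_{Z_i}$. The snake lemma gives an exact sequence of vector bundles
\begin{equation}\label{e:presentation}
0\longrightarrow\mathcal N\longrightarrow W\otimes\cO_V\longrightarrow\Omega^1_V(\log B)\longrightarrow0,\qquad\mathcal N\cong\bigoplus_{i\in I}\cO(-E_i).
\end{equation}
For every $p\ge0$ we therefore have the Koszul resolution
\[
0\to\Sym^p\mathcal N\to W\otimes\Sym^{p-1}\mathcal N\to\cdots\to\textstyle\bigwedge^pW\otimes\cO_V\to\Omega_V^p(\log B)\to0 .
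\]
Tensor it with $L^{-1}$. The bundle $\Sym^j\mathcal N\otimes L^{-1}$ is the direct sum of the $\cO(-\sum_ia_iE_i)$ with $a\in\Z^I_{>0}$ and $|a|-|I|=j$. By \eqref{e:vanishing}, each summand has cohomology only in degree $r$, of dimension $\ell(a)$.

Put $Y=\rho^{-1}(V\setminus B)$, a smooth variety of pure dimension $r$. By (H1) we have $e(O)=e(V\setminus B)$. The resolution has length $p$, so $H^q(V,\Omega^p_V(\log B)\otimes L^{-1})=0$ for $p+q<r$. By (H4), $H^j(Y)^{(-)}=0$ for $j<r$. By (H2), $H_c^j(Y)^{(-)}=0$ for $j>r$, and so all weights of $H_c^*(Y)^{(-)}$ are at most $r$. This is the degree bound.

Finally, (H2), (H4), and the resolution give
\[
t^r\,e(O;t^{-1},1)=\sum_{p\ge0}(-t)^p\,\chi\big(\Omega_V^p(\log B)\otimes L^{-1}\big)
=(1-t)^{r+|I|}\sum_{a\in\Z^I_{>0}}(-1)^r\,\ell(a)\,t^{|a|-|I|}.\qedhere
\]
\end{proof}

\section{Dual cones attached to a nef partition}\label{s:cones}

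This section is combinatorial. After fixing notation, we construct the cones $C$ and $\check C$ and evaluate the series of Proposition~\ref{p:torus} on their faces.

\subsection{Nef partitions}
Let $N$ and $M$ be dual lattices of rank $d$, and let $\Delta\subset N_\R$ be reflexive. A nef partition divides the vertices of $\Delta$ into sets $S_1,\dots,S_k$ for which there are convex functions $\psi_i:N_\R\to\R$, integral linear on each cone of the spanning fan, with $\psi_i=\delta_{ij}$ on $S_j$. One puts $\Delta_i=\Conv(S_i\cup\{0\})$ and defines lattice polytopes $\check\Delta_i\subset M_\R$ by
\begin{equation}\label{e:support}
\psi_i(n)=-\min_{m\in\check\Delta_i}\langle m,n\rangle .
\end{equation}
By Borisov's theorem \cite{Borisov} (see also \cite[\S4]{BB}), the polytope $\check\Delta=\Conv(\bigcup_i\check\Delta_i)$ is reflexive, and the $\check\Delta_i$ form a nef partition of it whose dual is the original one. Thus every statement below has a mirror version.

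Let $\Sigma$ be the fan of $T_\Delta$. It is a unimodular refinement of the spanning fan, and its ray generators lie on $\partial\Delta$. The $\psi_i$ are nonnegative, take integer values on $N$, and add up to $1$ on $\partial\Delta$. So the ray generators fall into sets $A_1,\dots,A_k$ with
\[
\psi_i=\delta_{ij}\quad\text{on }A_j .
\]
Moreover $A_j\subset\Delta_j$. Indeed, a point of $A_j$ is a convex combination of the vertices of a facet of $\Delta$, and linearity of $\psi_j$ on that facet shows that only vertices in $S_j$ occur. The divisor $E_i$ is the sum of the prime toric divisors indexed by $A_i$. It is nef, with polytope $\check\Delta_i$.

\subsection{The cones}
From now on fix a splitting $[k]=I\sqcup J$. Let $\Sigma_J\subseteq\Sigma$ consist of the cones with all generators in $\bigcup_{j\in J}A_j$, and define $\check\Sigma_I\subseteq\check\Sigma$ likewise. With the convention $\Cone(\emptyset)=\{0\}$, put
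\[
C=\Cone\Big(\bigcup_{j\in J}\Delta_j\Big)\subseteq N_\R,\qquad\check C=\Cone\Big(\bigcup_{i\in I}\check\Delta_i\Big)\subseteq M_\R .
\]
Passing to the mirror will always include exchanging $I$ and $J$, so it exchanges $C$ and $\check C$.

\begin{lemma}\label{l:dual}
The cones $C$ and $\check C$ are dual to each other, and they are the supports of $\Sigma_J$ and $\check\Sigma_I$.
\end{lemma}

\begin{proof}
By \eqref{e:support}, the dual cone $\check C^\vee$ is the common zero set of the $\psi_i$ with $i\in I$. These functions are linear on the cones of $\Sigma$, so their values on the generators show that this set is $|\Sigma_J|$. Now $|\Sigma_J|\subseteq C$ because $A_j\subset\Delta_j$. Conversely $C\subseteq\check C^\vee$, because $\check C^\vee$ is a convex cone containing $S_j$ for $j\in J$. The same argument applies to $\check C$.
\end{proof}

The cones may contain lines and need not be full-dimensional. In all cases $F\mapsto F^*=\check C\cap F^\perp$ is an inclusion-reversing bijection from the nonempty faces of $C$ to those of $\check C$, and $F^*$ spans $F^\perp$. In particular $\dim F+\dim F^*=d$.

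For $\sigma\in\Sigma_J$, let $[\sigma]$ be the smallest face of $C$ containing $\sigma$. Each face $F$ is a union of cones of $\Sigma_J$, and $\relint F$ is the disjoint union of the sets $\relint\sigma$ with $[\sigma]=F$. Using the same notation for $\check\Sigma_I$, put
\[
b_F(t)=\sum_{\sigma\in\Sigma_J,\ [\sigma]=F}(t-1)^{\dim F-\dim\sigma},\qquad
\check b_{F^*}(t)=\sum_{\tau\in\check\Sigma_I,\ [\tau]=F^*}(t-1)^{\dim F^*-\dim\tau}.
\]

\begin{lemma}\label{l:euler}
Let $G$ be a face of $C$. For a face $K\subseteq G$, and for a cone $\sigma\in\Sigma_J$ contained in $G$,
\[
\text{\rm(a)}\quad\sum_{K\subseteq F\subseteq G}(-1)^{\dim F}=(-1)^{\dim G}\,\delta_{K,G},\qquad\quad
\text{\rm(b)}\quad\sum_{\substack{\tau\in\Sigma_J,\ \tau\supseteq\sigma\\ [\tau]=G}}(-1)^{\dim\tau}=(-1)^{\dim G}.
\]
\end{lemma}

\begin{proof}
Part (a) is Euler's relation for the faces of a polyhedral cone. For (b), take an open ball $U$ centred at a point of $\relint\sigma$, so small that it meets only cones containing $\sigma$. Then $U\cap\relint G$ is the disjoint union of the sets $U\cap\relint\tau$ over the cones $\tau$ in the sum. All these sets are nonempty, convex, and relatively open. Take Euler characteristics with compact support.
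\end{proof}

\begin{lemma}\label{l:count}
Let $F$ be a face of $C$, and put $Q_i=\check\Delta_i\cap F^\perp$ for $i\in I$. For $a\in\Z^I_{>0}$, the polytope $\sum_ia_iQ_i$ is full-dimensional in $F^\perp$. The numbers $\ell(a)=\#(M\cap\relint\sum_ia_iQ_i)$ satisfy
\[
(1-t)^{|I|}\sum_{a\in\Z^I_{>0}}\ell(a)\,t^{|a|-|I|}=\sum_{\tau\in\check\Sigma_I,\ [\tau]=F^*}\Big(\frac t{1-t}\Big)^{\dim\tau}.
\]
\end{lemma}

\begin{proof}
We claim that
\[
\sum_{i\in I}a_iQ_i=\{m\in F^*\mid\check\psi_i(m)\le a_i\text{ for all }i\in I\}.
\]
The inclusion $\subseteq$ holds because $\check\psi_i$ is sublinear and at most $\delta_{ij}$ on $\check\Delta_j$. Conversely, a point $m\in F^*$ lies in a cone of $\check\Sigma_I$ contained in $F^*$. Write $m$ as a nonnegative combination of the generators of that cone. The generators in $\check A_i$ lie in $Q_i$, and their coefficients add up to $\check\psi_i(m)$. Since $0\in Q_i$, this gives $\supseteq$.

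It follows that the polytope is full-dimensional in $F^\perp$. Since the $\check\psi_i$ are continuous and positively homogeneous, its interior consists of the $m\in\relint F^*$ with $\check\psi_i(m)<a_i$ for all $i\in I$. Summing over $a$ for each fixed $m$ turns the left side of the formula into
\[
\sum_{m\in M\cap\relint F^*}t^{\sum_{i\in I}\check\psi_i(m)} .
\]
Each $\tau\in\check\Sigma_I$ is unimodular, and the exponent is linear on $\tau$ with value $1$ on its generators. So the lattice points of $\relint\tau$ contribute $(t/(1-t))^{\dim\tau}$.
\end{proof}

\section{Hodge number duality for complementary characters}\label{s:duality}

We now combine the two previous sections. Here $e(\cdot)$ refers to the cover $\widetilde T_{\Delta,I}\to T_\Delta$, and $\check e(\cdot)$ to the cover $\widetilde T_{\check\Delta,J}\to T_{\check\Delta}$. By (H3),
\[
P:=e(T_\Delta)=\sum_{p,q}(-1)^{p+q}h_I^{p,q}(T_\Delta)\,u^pv^q,\qquad
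\check P:=\check e(T_{\check\Delta})=\sum_{p,q}(-1)^{p+q}h_J^{p,q}(T_{\check\Delta})\,u^pv^q .
\]

\subsection{Contributions of the torus orbits}
Let $O_\sigma=\Spec\C[M\cap\sigma^\perp]$ be the orbit of $\sigma\in\Sigma$, and let $V_\sigma$ be its closure. If $\sigma\notin\Sigma_J$, then $O_\sigma\subseteq E_i$ for some $i\in I$, and so $e(O_\sigma)=0$. Over the union of the remaining orbits the cover is $y^2=\prod_{i\in I}f_i$, where $f_i=s_{i,\mathrm{gen}}/s_{i,\mathrm{tor}}$ is a Laurent polynomial with exponents in $\check\Delta_i\subset\check C$.

Let $\sigma\in\Sigma_J$ and $F=[\sigma]$. For $m\in\check C$, the set $C\cap m^\perp$ is a face of $C$, so $m$ vanishes on $\sigma$ if and only if it vanishes on $F$. Thus $f_i|_{O_\sigma}$ is the sum $f_i^F$ of the terms of $f_i$ with exponents in $F^\perp$. Define $e_F\in\Z[u,v]$ to be the polynomial $e$ of the cover $y^2=\prod_{i\in I}f_i^F$ of the torus $O_F=\Spec\C[M\cap F^\perp]$. Since $O_\sigma\cong O_F\times(\C^*)^{\dim F-\dim\sigma}$ over $O_F$, (H1) gives
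\begin{equation}\label{e:orbit}
e(O_\sigma)=(z-1)^{\dim F-\dim\sigma}\,e_F,\qquad F=[\sigma].
\end{equation}

\begin{proposition}\label{p:faces}
With $F$ and $G$ denoting faces of $C$, the following hold.
\begin{enumerate}
\item $P=\sum_Fb_F(z)\,e_F$.
\item The total degree of $e_F$ is at most $\dim F^*$.
\item $e_F(1,t)=(-1)^{\dim F^*}\,\check b_{F^*}(t)$.
\item $z^{\dim F^*}\,\overline{e_F}=\sum_{G\supseteq F}(1-z)^{\dim G-\dim F}\,e_G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the sum of \eqref{e:orbit} over all $\sigma\in\Sigma_J$.

For $\tau\in\Sigma_J$, the smooth projective toric variety $V_\tau$ is an intersection of components of $\sum_{j\in J}E_j$. By \eqref{e:general}, the $Z_i$ with $i\in I$ restrict to smooth divisors on $V_\tau$ whose sum with $\partial V_\tau$ is snc, and $\sum_{i\in I}E_i$ restricts to a reduced part of $\partial V_\tau$. In particular (H3) applies to $V_\tau$.

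Fix $F$, put $r=\dim F^*$, and choose $\sigma\in\Sigma_J$ with $[\sigma]=F$ and $\dim\sigma=\dim F$. Then $e_F=e(O_\sigma)$ and $\dim V_\sigma=r$. For $i\in I$ the function $\psi_i$ vanishes on $\sigma$, so the nef divisor $E_i|_{V_\sigma}$ has polytope $\check\Delta_i\cap\sigma^\perp=\check\Delta_i\cap F^\perp$. By Lemma~\ref{l:count} we may apply Proposition~\ref{p:torus} to $V_\sigma$. This gives (2), and also
\[
t^r\,e_F(t^{-1},1)=(t-1)^r\sum_{\tau\in\check\Sigma_I,\ [\tau]=F^*}(t^{-1}-1)^{-\dim\tau}=(-t)^r\,\check b_{F^*}(t^{-1}).
\]
Since $e_F$ is symmetric, (3) follows.

For (4), let all cones range over $\Sigma_J$. We have $e(V_\eta)=\sum_{\tau\supseteq\eta}e(O_\tau)$. The cones are simplicial, so inclusion--exclusion gives $e(O_\sigma)=\sum_{\eta\supseteq\sigma}(-1)^{\dim\eta-\dim\sigma}e(V_\eta)$. Apply (H3) to each $V_\eta$, and then the binomial theorem:
\[
z^{r}\,\overline{e_F}=\sum_{\eta\supseteq\sigma}(-z)^{\dim\eta-\dim\sigma}\,e(V_\eta)=\sum_{\tau\supseteq\sigma}(1-z)^{\dim\tau-\dim\sigma}\,e(O_\tau).
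\]
By \eqref{e:orbit}, a cone $\tau$ with $[\tau]=G$ contributes $(-1)^{\dim G-\dim\tau}(1-z)^{\dim G-\dim F}e_G$. For each $G\supseteq F$ these signs add up to $1$, by Lemma~\ref{l:euler}(b).
\end{proof}

\subsection{Pairing the two sides}
Let $\check e_{F^*}$ be the polynomials attached in the same way to $\widetilde T_{\check\Delta,J}$ and the faces of $\check C$. The mirror version of Proposition~\ref{p:faces} reads:
\begin{itemize}
\item[($1'$)] $\check P=\sum_F\check b_{F^*}(z)\,\check e_{F^*}$.
\item[($2'$)] The total degree of $\check e_{F^*}$ is at most $\dim F$.
\item[($3'$)] $\check e_{F^*}(1,t)=(-1)^{\dim F}\,b_F(t)$.
\item[($4'$)] $z^{\dim F}\,\overline{\check e_{F^*}}=\sum_{K\subseteq F}(1-z)^{\dim F-\dim K}\,\check e_{K^*}$.
\end{itemize}

\begin{theorem}\label{t:characters}
We have $P(u,v)=(-u)^d\,\check P(u^{-1},v)$. Equivalently, $h_I^{p,q}(T_\Delta)=h_J^{d-p,q}(T_{\check\Delta})$ for all $p,q\in\Z$.
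\end{theorem}

\begin{proof}
Consider the Laurent polynomial
\[
\Phi(u,v,w)=\sum_F(-1)^{\dim F}\,e_F(u,v)\,\check e_{F^*}(w,uv/w).
\]
By ($3'$) and (1), and by (3) and ($1'$), respectively,
\begin{equation}\label{e:specialize}
\Phi(u,v,1)=P(u,v),\qquad\Phi(1,v,w)=(-1)^d\,\check P(w,v/w).
\end{equation}

The two arguments of $\check e_{F^*}$ have product $z=uv$, and both are inverted when $u,v,w$ are. So (4) and ($4'$) apply with the same $z$, and give
\[
z^d\,\overline\Phi=\sum_{K\subseteq F\subseteq G}(-1)^{\dim F}(1-z)^{\dim G-\dim K}\,e_G(u,v)\,\check e_{K^*}(w,uv/w)=\Phi .
\]
The last equality holds because, by Lemma~\ref{l:euler}(a), summing over $F$ leaves only the terms with $K=G$.

Each of $u$, $v$, $w$, and $uv/w$ has total degree $1$. By (2) and ($2'$), every monomial of $\Phi$ has total degree at most $d$. Hence every monomial of $z^d\,\overline\Phi$ has total degree at least $d$. As $\Phi=z^d\,\overline\Phi$, it is homogeneous of degree $d$. Now \eqref{e:specialize} gives
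\[
P(u,v)=\Phi(u,v,1)=u^d\,\Phi(1,v/u,1/u)=(-u)^d\,\check P(u^{-1},v).\qedhere
\]
\end{proof}

\begin{example}
Let $T_\Delta=\mathbb P^2$, with $E_1,E_2,E_3$ the coordinate lines, so that $T_{\check\Delta}$ is the del Pezzo surface of degree $6$. Take $I=\{1,2\}$. Then $C$ is a ray, and $\check C$ is a half-plane divided into three cones.

The cover $\widetilde T_{\Delta,I}$ is branched along four lines. It is a del Pezzo surface of degree $2$ with six nodes, so $P=uv$. Over $E_3$ it is an elliptic curve, so $e_C=-u-v$ and $e_{\{0\}}=uv+u+v$. On the mirror side, $\check e_{\check C}=1$ and $\check b_{\check C}=1+2t$, while the boundary line $C^*$ has $\check e_{C^*}=-1$ and $\check b_{C^*}=1+t$. Thus $\check P=(1+2uv)-(1+uv)=uv$, as the theorem requires. The terms of degree one cancel in $\Phi=(uv+u+v)-(u+v)$.
\end{example}

\section{A proof of the Harder--Lee theorem}\label{s:proof}

It remains to add up the identities of Theorem~\ref{t:characters}.

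\begin{proof}[Proof of Theorem \ref{t:main}]
The group $\{\pm1\}^k$ acts on $\widehat T_\Delta$ by changing the signs of the $y_i$. Its characters are $\chi_I(\varepsilon)=\prod_{i\in I}\varepsilon_i$ for $I\subseteq[k]$. For $I\neq\emptyset$, setting $y=\prod_{i\in I}y_i$ identifies $\widehat T_\Delta/\ker\chi_I$ with $\widetilde T_{\Delta,I}$. So the $\chi_I$-eigenspace of $H^*(\widehat T_\Delta)$ is isomorphic, as a Hodge structure, to $H^*(\widetilde T_{\Delta,I})^{(-)}$. This also holds for $I=\emptyset$, where both are $H^*(T_\Delta)$. Consequently
\[
h^{p,q}(\widehat T_\Delta)=\sum_{I\subseteq[k]}h_I^{p,q}(T_\Delta),\qquad
h^{p,q}(\widetilde T_\Delta)=h_\emptyset^{p,q}(T_\Delta)+h_{[k]}^{p,q}(T_\Delta),
\]
and likewise for $\check\Delta$. In both sums the set of indices is closed under taking complements. Theorem~\ref{t:characters} therefore gives (1) and (2).
\end{proof}

\begin{remark}
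The proof determines the Hodge numbers of the double cover explicitly:
\[
h^{p,q}(\widetilde T_\Delta)=h^{p,q}(T_\Delta)+h^{d-p,q}(T_{\check\Delta}).
\]
It also applies to every cover between $\widehat T_\Delta$ and $\widetilde T_\Delta$. If $\Gamma$ is a subgroup of $\ker\chi_{[k]}$, the sets $I$ with $\chi_I|_\Gamma=1$ are closed under complements. Hence $h^{p,q}(\widehat T_\Delta/\Gamma)=h^{d-p,q}(\widehat T_{\check\Delta}/\Gamma)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arapura}
D.~Arapura.
Hodge theory of cyclic covers branched over a union of hyperplanes.
\emph{Canad. J. Math.}, 66:505--524, 2014.

\bibitem{BB}
V.~V. Batyrev and L.~A. Borisov.
Mirror duality and string-theoretic Hodge numbers.
\emph{Invent. Math.}, 126:183--203, 1996.

\bibitem{Borisov}
L.~A. Borisov.
Towards the mirror symmetry for Calabi--Yau complete intersections in Gorenstein toric Fano varieties.
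arXiv:alg-geom/9310001, 1993.

\bibitem{BM}
L.~A. Borisov and A.~R. Mavlyutov.
String cohomology of Calabi--Yau hypersurfaces via mirror symmetry.
\emph{Adv. Math.}, 180:355--390, 2003.

\bibitem{CLS}
D.~A. Cox, J.~B. Little, and H.~K. Schenck.
\emph{Toric varieties}.
Graduate Studies in Mathematics 124. American Mathematical Society, 2011.

\bibitem{DK}
V.~I. Danilov and A.~G. Khovanski\u{\i}.
Newton polyhedra and an algorithm for computing Hodge--Deligne numbers.
\emph{Math. USSR-Izv.}, 29:279--298, 1987.

\bibitem{DolKap}
I.~Dolgachev and M.~Kapranov.
Arrangements of hyperplanes and vector bundles on $\mathbb P^n$.
\emph{Duke Math. J.}, 71:633--664, 1993.

\bibitem{EV}
H.~Esnault and E.~Viehweg.
\emph{Lectures on vanishing theorems}.
DMV Seminar 20. Birkh\"auser, 1992.

\bibitem{HLClarke}
A.~Harder and S.~Lee.
Irregular Hodge numbers of stacky Clarke mirror pairs.
arXiv:2408.09016, 2024.

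\bibitem{HL}
A.~Harder and S.~Lee.
On a conjecture of Hosono--Lee--Lian--Yau.
arXiv:2510.02150, 2025.

\bibitem{HLLY}
S.~Hosono, T.-J. Lee, B.~H. Lian, and S.-T. Yau.
Mirror symmetry for double cover Calabi--Yau varieties.
arXiv:2003.07148, 2020.

\bibitem{PS}
C.~A.~M. Peters and J.~H.~M. Steenbrink.
\emph{Mixed Hodge structures}.
Ergebnisse der Mathematik und ihrer Grenzgebiete (3) 52. Springer, 2008.

\bibitem{Proudfoot}
N.~Proudfoot.
The algebraic geometry of Kazhdan--Lusztig--Stanley polynomials.
\emph{EMS Surv. Math. Sci.}, 5:99--127, 2018.

\bibitem{Stanley}
R.~P. Stanley.
Subdivisions and local $h$-vectors.
\emph{J. Amer. Math. Soc.}, 5:805--851, 1992.

\bibitem{Wang}
H.~Wang.
Stringy irregular Hodge numbers for non-simplicial toric Landau--Ginzburg data.
arXiv:2609.29579, 2026.

\end{thebibliography}
\end{document}
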